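\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{sectsty}
\allsectionsfont{\sffamily}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{colorablecor}{Corollary \ref{Transfer}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\card}[1]{\left|#1\right|}
\newcommand{\size}[1]{\left\Vert#1\right\Vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\AT}{\operatorname{AT}}
\newcommand{\case}[2]{\medskip\noindent{\bf Case #1.}~{\it #2}\smallskip}

\title{Sharp lower bounds on the number of edges in AT-irreducible and list critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for $k\ge40$, a $K_k$-free AT-irreducible graph with $n$ vertices and minimum degree $k-1$ has at least $\frac12\left(k-1+\frac{k-3}{2k-1}\right)n$ edges. This is the best possible constant in the theorem of Kierstead and Rabern. We also find the best constant for large $t$-edge-connected graphs, for every $t\le k-65$ when $K_k$ is forbidden and for every $t\le k-3$ when it is allowed. The bounds apply to list critical and online list critical graphs, and our extremal examples are list critical. They come from a general result which says that a sparse $(k-1)$-colorable graph has Alon--Tarsi number at most $k-1$.
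\end{abstract}

\section{Introduction}

Write $\card G$ and $\size G$ for the numbers of vertices and edges of a graph $G$. We call $G$ \emph{$k$-critical} if it has no $(k-1)$-coloring while all its proper subgraphs have one. The degrees in such a graph are at least $k-1$, and a long line of work, including that of Gallai \cite{Gallai} and of Kostochka and Stiebitz \cite{KS}, bounds $2\size G-(k-1)\card G$ from below. We will use the bounds of Dirac \cite{Dirac} and of Kostochka and Yancey \cite{KY}. Throughout, put
\[\theta:=\frac{k-1}{k-3}.\]

\begin{thm}[\cite{Dirac,KY}]\label{Ordinary}
Let $G$ be $k$-critical with $k\ge4$. Then $2\size G-(k-1)\card G$ is at least $(\card G-k)/\theta$. If $G\ne K_k$, then it is also at least $k-3$.
\end{thm}

As in \cite{KR}, a graph is \emph{$k$-list-critical} if there are lists of size $k-1$ from which all its proper subgraphs can be colored, but the graph itself cannot. Such a graph may contain $K_k$ as a proper subgraph. We refer to \cite{KR} for the notions of \emph{online $k$-list-critical} and \emph{$k$-AT-critical} graphs.

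Kierstead and Rabern \cite{KR} treated these three classes together by the method of Alon and Tarsi \cite{AT}. A graph $H$ is \emph{$f$-AT} if its polynomial $\prod_{uv\in E(H)}(x_u-x_v)$ has a monomial in which each $x_v$ has exponent less than $f(v)$. By \cite{AT}, this agrees with the usual definition by orientations. The least constant $f$ for which $H$ is $f$-AT is the \emph{Alon--Tarsi number} $\AT(H)$.

\begin{defn}[\cite{KR}]
A graph $G$ is \emph{AT-irreducible} if no nonempty induced subgraph $H$ is $f_H$-AT, where $f_H(v):=\delta(G)+d_H(v)-d_G(v)$.
\end{defn}

The main theorem of \cite{KR} says, for $k\ge7$, that a $K_k$-free AT-irreducible graph with minimum degree $k-1$ has average degree at least
\[k-1+\frac{2(k-2)(k-3)}{(k-1)(k^2+3k-12)}.\]
This was improved for AT-critical graphs by Cranston and Rabern \cite{CR}, for online list critical graphs by Rabern \cite{Rabern}, and for graphs critical for the choice number by Bradshaw, Choi, Kostochka and Xu \cite{BCKX}. All these bounds are $k-1+O(1/k)$. Recently, Bradshaw \cite{Bradshaw} proved the bound $k-1+\frac1{28}$ for $k\ge47$, and $k-1+\frac1{24}$ for $k\ge352$, for graphs other than $K_k$ that are critical for the choice number or for correspondence coloring.

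We determine the best constant in the theorem of Kierstead and Rabern for all $k\ge40$ (see Table \ref{tab}). We also determine how it grows with the edge-connectivity, and what remains of it when $K_k$ is allowed.

\begin{thm}\label{Main}
Let $k\ge40$ and let $G$ be an AT-irreducible graph with $n$ vertices and minimum degree $k-1$.
\begin{enumerate}
\item[(a)] If $K_k\not\subseteq G$, then
\[2\size G\ge\left(k-1+\frac{k-3}{2k-1}\right)n.\]
\item[(b)] If $K_k\not\subseteq G$, $n\ge4k$, and $G$ is $t$-edge-connected with $1\le t\le\max\{3,k-65\}$, then
\[2\size G\ge(k-1)n+\frac{k-3+t}{2k-1+\theta t}\,(n+2\theta).\]
\item[(c)] If $n\ge4k$ and $G$ is $t$-edge-connected with $1\le t\le k-1$, then
\[2\size G\ge(k-1)n+\frac{t}{k+\theta t}\,(n+2\theta).\]
\end{enumerate}
\end{thm}

The Haj\'os join of two copies of $K_k$ gives equality in (a). For $t\le k-3$, we construct arbitrarily large $k$-list-critical graphs for which $2\size G$ exceeds the bound in (b) or (c) by less than $t$. They give equality whenever $t$ divides $k-1$, and in particular when $t=1$. For large $k$, the optimal average degree in (b) rises from about $k-\frac12$ to about $k-\frac13$ as $t$ runs through its range.

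\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$k$ & KR \cite{KR} & CR \cite{CR} & BCKX \cite{BCKX} & B \cite{Bradshaw} & Here\\
\hline
40 & 39.0422 & 39.0426 & 39.0454 & --- & \textbf{39.4683}\\
100 & 99.0186 & 99.0187 & 99.0192 & 99.0357 & \textbf{99.4874}\\
400 & 399.0049 & 399.0049 & 399.0049 & 399.0416 & \textbf{399.4968}\\
\hline
\end{tabular}
\caption{Lower bounds on the average degree of a graph other than $K_k$ that is critical for having choice number $k$. The last column holds for all $K_k$-free AT-irreducible graphs with minimum degree $k-1$.}
\label{tab}
\end{table}

Our strategy is to remove $k$-critical subgraphs, to which Theorem \ref{Ordinary} applies, and to prove a stronger bound for the $(k-1)$-colorable graph that is left. Put
\[M:=1+\frac{(k-1)(k+30)}{2(k-3)(k-5)},\]
so that $1/M=\frac23-O(1/k)$. The stronger bound has the following consequence.

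\begin{colorablecor}
Let $k\ge40$. If $\chi(G)\le k-1$ and every subgraph of $G$ has average degree at most $k-1+1/M$, then $\AT(G)\le k-1$.
\end{colorablecor}

The proof uses the potential method of \cite{KY}, from which we also take the idea of turning a vertex into a twin of a neighbor. Potentials that account for shortened lists were used in \cite{BCKX,Bradshaw}. Lemma \ref{Eliminate} is an algebraic relative of \cite[Lemma 3.1]{KR}. It replaces two vertices by a linear form, so we work with products of linear forms, as in the Alon--Tarsi theory of hypergraphs (see \cite{Hyper}). Dvo\v r\'ak \cite{Dvorak} has also extracted linear constraints from coefficients of the graph polynomial. Lemma \ref{Independent} serves as a weak substitute for the kernel lemmas of \cite{KY,Kernel}, which we cannot use for the Alon--Tarsi number.

We have not been able to prove (a) for $5\le k\le39$, or (b) for the largest values of $t$. Nor do we obtain the full Kostochka--Yancey bound for $k$-AT-critical graphs. Our examples show that this last bound cannot follow from AT-irreducibility alone.

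\section{AT-irreducible graphs are irreducible systems}

From now on, $q:=k-1$. We write $a^+:=\max\{a,0\}$, and $f(X):=\sum_{v\in X}f(v)$ for a function $f$ on vertices.

A \emph{system} $S$ consists of a finite vertex set $V(S)$ and a finite multiset of nonzero real linear forms in the variables $x_v$, $v\in V(S)$. Forms are taken up to nonzero scalars, and $P_S$ is their product. We call $x_u-x_v$ an \emph{edge} and $x_v$ a \emph{loop}. A \emph{multigraph} is a system all of whose forms are edges or loops. Loops model missing colors, so they are ignored in colorings.

Let $\mu(uv)$ be the number of edges $uv$, let $\lambda_S(v)$ be the number of loops at $v$, and let $d_S(v)$ be the number of forms involving $v$. Put
\[e_S(v):=d_S(v)-q,\qquad h_S(v):=e_S(v)+1.\]
We drop the subscript when the system is clear. A vertex is \emph{low} if $e(v)=0$ and \emph{high} if $e(v)>0$.

Let $X\subseteq V(S)$. The system $S|X$ on $X$ is obtained by keeping the forms that meet $X$ and setting all variables outside $X$ to zero. This preserves the degrees of the vertices of $X$. The system $S-X$ is obtained by deleting $X$ and all forms that meet it.

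\begin{defn}
A monomial is \emph{small} if all its exponents are less than $q$. A set $X\subseteq V(S)$ is \emph{reducible} if $P_{S|X}$ has a small monomial. The system $S$ is \emph{irreducible} if its only reducible set is $\emptyset$.
\end{defn}

For a graph $G$, the system $G|X$ is $G[X]$ with a loop for every edge leaving $X$. So a graph with minimum degree $q$ is AT-irreducible exactly when it is irreducible as a system. If $S$ is irreducible, then $e(v)\ge0$ for all $v$, and every $S|X$ is irreducible. Note also that the polynomials with no small monomial form an ideal. Our first lemma is a version of \cite[Lemma 2.4]{KR}.

\begin{lem}\label{Core}
If $X$ is a maximal reducible set in a system $S$, then $S-X$ is irreducible.
\end{lem}
\begin{proof}
Let $Y$ be reducible in $S-X$. The terms of $P_{S|(X\cup Y)}$ of least degree in the variables of $Y$ add up to $P_{S|X}\,P_{(S-X)|Y}$. The two factors have disjoint sets of variables, and each has a small monomial. Hence $X\cup Y$ is reducible, and $Y=\emptyset$.
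\end{proof}

It is sometimes convenient to reverse the exponents. Put
\[P^*_X(z):=\prod_{v\in X}z_v^{d(v)}\cdot P_{S|X}(1/z).\]
This is a product with one nonzero polynomial factor for each form of $S|X$. An edge $uv$ contributes $\pm(z_u-z_v)$, and a loop contributes $1$. Small monomials of $P_{S|X}$ correspond to monomials of $P_X^*$ divisible by $\prod_v z_v^{h(v)}$. So, writing $\partial_X:=\prod_{v\in X}(\partial/\partial z_v)^{h(v)}$, we have
\begin{equation}\label{Derivative}
\partial_XP_X^*=0\quad\text{whenever $S$ is irreducible and $X\ne\emptyset$.}
\end{equation}

\section{Extracting coefficients}

We begin by limiting parallel edges.

\begin{lem}\label{Parallel}
Let $S$ be irreducible, $u\in V(S)$ and $Y\subseteq V(S)\setminus\{u\}$. If every form involving both $u$ and a vertex of $Y$ is an edge, then
\[\sum_{v\in Y}(\mu(uv)-h(v))^+\le e(u).\]
\end{lem}
\begin{proof}
We may assume that $\mu(uv)>h(v)$ for all $v\in Y$. Then $P^*_{Y\cup\{u\}}=R\prod_{v\in Y}(z_v-z_u)^{\mu(uv)}$, where $R\ne0$ does not involve $z_u$. Put $F:=\partial_YP^*_{Y\cup\{u\}}$. At $z_u=0$ this becomes $\partial_Y\bigl(R\prod_v z_v^{\mu(uv)}\bigr)\ne0$, so $F\ne0$. Also, $F$ is divisible by $\prod_v(z_v-z_u)^{\mu(uv)-h(v)}$. By \eqref{Derivative}, the degree of $F$ in $z_u$ is at most $e(u)$.
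\end{proof}

Call a low vertex \emph{plain} if all its forms are edges or loops. In an irreducible system, two plain vertices are joined by at most one edge, by Lemma \ref{Parallel}. For plain $v$, let $N[v]$ be the multiset containing $v$, the other end of each edge at $v$, and a symbol $r$ for each loop at $v$. Put $x_r:=0$. For adjacent plain vertices $u$ and $v$, define
\[\ell_{uv}:=\sum_{w\in N[u]}x_w-\sum_{w\in N[v]}x_w.\]
The \emph{gap} between $u$ and $v$ is the size of the multiset difference $N[u]\setminus N[v]$. They are \emph{twins} if the gap is $0$, or equivalently if $\ell_{uv}=0$. A \emph{twin set} is a set of pairwise twins.

\begin{lem}\label{Eliminate}
Let $u,v$ be adjacent plain vertices of an irreducible system $S$.
\begin{enumerate}
\item The coefficient of $x_u^{q-1}x_v^{q-1}$ in the product of the forms involving $u$ or $v$ is $\pm\ell_{uv}$.
\item If $\ell_{uv}\ne0$, then there is a set $O\supseteq\{u,v\}$, containing no vertex of $\ell_{uv}$, such that $(S-O)+\ell_{uv}$ is irreducible.
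\end{enumerate}
\end{lem}
\begin{proof}
The product in (1) is $(x_u-x_v)\prod_{i=1}^{q-1}(x_u-a_i)(x_v-b_i)$, where each $a_i$ and $b_i$ is zero or a variable other than $x_u,x_v$. The required coefficient is $\sum b_i-\sum a_i$.

For (2), put $S':=(S-\{u,v\})+\ell_{uv}$ and let $X$ be a maximal reducible set in $S'$. Put $O:=X\cup\{u,v\}$. If $\ell_{uv}$ met $X$, then by (1) the coefficient of $x_u^{q-1}x_v^{q-1}$ in $P_{S|O}$ would be $\pm P_{S'|X}$, and $O$ would be reducible in $S$. So $\ell_{uv}$ misses $X$, and Lemma \ref{Core} applies to $S'-X=(S-O)+\ell_{uv}$.
\end{proof}

The next lemma places no restriction on the forms that avoid $A$. This is what allows us to use it after repeated applications of Lemma \ref{Eliminate}.

\begin{lem}\label{Independent}
Let $A$ be a set of pairwise nonadjacent plain vertices in an irreducible system $S$, and let $I\subseteq V(S)\setminus A$ be nonempty. Then fewer than $h(I)$ vertices of $A$ have two or more neighbors in $I$.
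\end{lem}
\begin{proof}
Let $I$ be a minimal counterexample, and let $A_I$ consist of the vertices of $A$ with at least two neighbors in $I$. Consider a nonempty $J\subseteq I$. By minimality, at most $h(I\setminus J)$ vertices of $A_I$ have no neighbor in $J$, so at least $h(J)$ have one. By Hall's theorem, there is $A'\subseteq A_I$ whose vertices can be assigned to neighbors in $I$ so that each $b\in I$ receives exactly $h(b)$ of them.

Now $P^*_{I\cup A'}=R\prod_{a\in A'}Q_a$, where $R\ne0$ involves only the variables of $I$ and $Q_a:=\prod_{b\in I}(z_a-z_b)^{\mu(ab)}$. Each $Q_a$ has degree at least $2$ in $z_a$. So its two highest coefficients, $1$ and $-\sigma_a$ with $\sigma_a:=\sum_{b\in I}\mu(ab)z_b$, belong to positive powers of $z_a$. Since $h(a)=1$, it follows from \eqref{Derivative} that $\partial_I$ kills $R\prod_{a\in A''}\sigma_a$ for every $A''\subseteq A'$. Choose a real point $\xi$ with $R(\xi)\ne0$. By linearity, $\partial_I$ kills
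\[F:=R\prod_{a\in A'}(\sigma_a-\sigma_a(\xi)).\]
But the order of $\partial_I$ is $\card{A'}$, so $(\partial_IF)(\xi)=R(\xi)\,\partial_I\prod_{a\in A'}\sigma_a$. The last factor is a positive constant, because the $\sigma_a$ have nonnegative coefficients and our assignment gives the monomial $\prod_b z_b^{h(b)}$. This is a contradiction.
\end{proof}

Lemma \ref{Eliminate} gives nothing for twins. To control them we use a proper coloring.

\begin{lem}\label{Twins}
Let $G$ be an irreducible $q$-colorable multigraph. Let $\mathcal T$ be a family of disjoint twin sets whose vertices have no loops, with no edges between different sets. Then
\[\sum_{T\in\mathcal T}(\card T-3)^+\le\sum_{v\in V(G)}(e(v)-1)^+.\]
\end{lem}
\begin{proof}
We may assume that $\card T\ge4$ for all $T\in\mathcal T$. Fix a $q$-coloring. From each vertex of $T$, exactly $q+1-\card T$ edges leave $T$, and their ends avoid the $\card T$ colors used on $T$. So two of these edges end at vertices $u_T,v_T$ of the same color, where $u_T=v_T$ in the case of parallel edges. These vertices lie in no member of $\mathcal T$. Form an auxiliary multigraph with an edge $u_Tv_T$ for each $T$, and let $C$ be the vertex set of a component with $m\ge1$ edges. Then $C$ is monochromatic, and hence independent in $G$.

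For $I\subseteq C$, let $\mathcal T_I$ consist of the sets $T$ with $u_T,v_T\in I$, and put $w(I):=\sum_{T\in\mathcal T_I}\card T$. We claim that $w(I)<h(I)$ when $I\ne\emptyset$. Let $I$ be a minimal counterexample. Then $w(I)-w(I\setminus J)\ge h(J)$ for all $J\subseteq I$. By Hall's theorem, we can assign each vertex of each $T\in\mathcal T_I$ to $u_T$ or $v_T$ so that every $v\in I$ receives at least $h(v)$ vertices.

Put $X:=I\cup\bigcup\mathcal T_I$. If $T=\{1,\dots,s\}$ is in $\mathcal T_I$, then the forms of $G|X$ meeting $T$ have product
\[\prod_{i<j}(x_i-x_j)\prod_{i=1}^s\prod_{j=1}^{q+1-s}(x_i-y_j),\]
where $y_1=x_{u_T}$, $y_2=x_{v_T}$, and every other $y_j$ is zero or a variable of $I$. By the dual Jacobi--Trudi identity, the coefficient of $x_1^{q-1}x_2^{q-2}\cdots x_s^{q-s}$ is, up to sign, the sum of all monomials of degree $s$ in the $y_j$. Extract this coefficient for every $T\in\mathcal T_I$. All remaining forms are loops, so there is no cancellation in the resulting product. If $a$ vertices of $T$ were assigned to $u_T$ and $s-a$ to $v_T$, choose the term $y_1^{s-a}y_2^{a}$. We obtain a monomial in which each $v\in I$ has exponent at most $d(v)-h(v)=q-1$. So $X$ is reducible, a contradiction. This proves the claim.

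Since $\card C\le m+1$, the claim gives
\[\sum_{T\in\mathcal T_C}(\card T-3)\le h(C)-1-3m=\sum_{v\in C}(e(v)-1)+2\card C-1-3m\le\sum_{v\in C}(e(v)-1)^+.\]
Summing over the components finishes the proof.
\end{proof}

A \emph{Gallai tree} is a connected graph whose blocks are complete graphs and odd cycles. Hladk\'y, Kr\'al' and Schauz \cite{HKS} proved that every connected graph $H$ other than a Gallai tree is $d_H$-AT. So the low vertices of an irreducible multigraph induce a simple graph, apart from loops, whose components are Gallai trees.

\begin{lem}\label{Cells}
Let $F$ be a graph whose components are Gallai trees. There is $Z\subseteq V(F)$ such that the components of $F-Z$ are complete and there are at least $\card Z$ of them.
\end{lem}
\begin{proof}
We use induction on $\card F$. Take an endblock $D$ of a component of $F$. Let $z$ be the cutvertex in $D$ if there is one, and any vertex of $D$ otherwise. If $D$ is a single vertex, keep it. If $D$ is a larger complete graph, put $z$ in $Z$. Otherwise $D-z$ is a path on $2m$ vertices. In that case put $z$ and the vertices in positions $2,4,\dots,2m-2$ of the path in $Z$, which leaves $m$ complete graphs. Now apply induction to $F-V(D)$.
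\end{proof}

\section{Colorable irreducible multigraphs have many edges}

In this section $q\ge39$. Recall that $\theta=q/(q-2)$, and put
\[\eta:=\theta-1=\frac2{q-2},\qquad\eps:=\frac{5\theta}{q-4},\qquad\rho:=\frac{\theta+\eps}2.\]
Then $M=1+\rho+3\eps$. We need the inequalities
\begin{equation}\label{Constants}
2\eta\le\eps\le\frac\rho4,\qquad\frac{7q+1}8\,\eps\ge6\rho+1+3\eps,\qquad\frac{q+3}2\,\eps\le6\rho.
\end{equation}
The first is clear. After substituting, and using $1\le\theta$ in the third, the others reduce to $q\ge39$, $3q\ge107$ and $q\ge9$. The \emph{potential} of a multigraph $G$ is
\[\Phi(G):=M\,e(V(G))+\theta\,\lambda(V(G))-\card G.\]
We will show that $\Phi(G)\ge2\theta$ when $G$ is nonempty, irreducible and $q$-colorable. Most of the work is in the following special case.

\begin{lem}\label{NoGapOne}
Let $G$ be a nonempty irreducible $q$-colorable multigraph in which no two adjacent low vertices have gap $1$. Then $\Phi(G)\ge2\theta$.
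\end{lem}
\begin{proof}
We may assume that $G$ is connected. If $G$ is a clique of $s$ low vertices, then $s\le q$ and $\Phi(G)=\theta s(q+1-s)-s\ge\theta q-q=2\theta$. So assume that it is not. Then every clique of low vertices has size at most $q-1$. Indeed, in such a clique of size $q$ all gaps are at most $1$, so it is a twin set. Hence it either extends to $K_{q+1}$ or is all of $G$.

\medskip\noindent\textbf{Cells.}
Let $L$ be the graph induced by the low vertices. Apply Lemma \ref{Cells} to each noncomplete component of $L$, and let $Z$ be the union of the resulting sets. The components of $L-Z$ are cliques, which we call \emph{cells}. Let $B$ consist of $Z$ and the high vertices. For a cell $K$, put $c(K):=0$ if $K$ is a component of $L$, and $c(K):=1+3\eps$ otherwise. Then
\begin{equation}\label{Costs}
\sum_Kc(K)\ge(1+3\eps)\card Z.
\end{equation}

Call a twin set \emph{exposed} if each of its vertices has exactly one loop and it has a low neighbor that is not a twin of its vertices. Let $s_0(K)$ be the largest size of a loopless twin set in $K$, and $s_1(K)$ the largest size of an exposed one. Either number is $0$ if there is no such set. Put
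\[p(K):=(\rho-\eps)\lambda_G(K)+2\rho\,(s_0(K)-3)^++\eps\Bigl(s_1(K)-\frac{q+1}2\Bigr)^+.\]
With $U:=\sum_v(e_G(v)-1)^+$, we claim that
\begin{equation}\label{Payments}
\sum_Kp(K)\le(\rho-\eps)\sum_K\lambda_G(K)+(2\rho+\eps)U.
\end{equation}
Lemma \ref{Twins} bounds the terms with $s_0$. For those with $s_1$, let $T\subseteq K$ be exposed with $\card T=s_1(K)>(q+1)/2$. Take $u\in T$ and a low neighbor $v$ that is not its twin. Their gap is at least $2$ and $u$ has only one loop, so some neighbor $b$ of $u$ occurs in $\ell_{uv}$. The vertices of $T$ do not occur in $\ell_{uv}$, so $b\notin T$. Take $O$ from Lemma \ref{Eliminate}. All degrees in $(G-O)+\ell_{uv}$ are at least $q$, which forces $T\subseteq O$. Thus $b$ has lost at least $\card T$ edges and gained one form, and $e_G(b)\ge\card T-1$. Charge $\card T-(q+1)/2$ to $b$. A vertex $b$ charged once receives at most $e_G(b)-1$. A vertex $b$ charged more than once receives at most $d_G(b)-(q+1)=e_G(b)-1$ in total. This proves \eqref{Payments}.

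\medskip\noindent\textbf{Stages.}
A \emph{stage} is a nonempty irreducible system $S$, with each of its cell vertices declared \emph{live} or \emph{dead}, such that:
\begin{enumerate}
\item $V(S)$ is the union of a set $B_S\subseteq B$ and some cells, each with a live vertex; and
\item the forms at each cell vertex are the same in $S$ as in $G|V(S)$; and
\item the other forms are distinct edges of $G[B_S]$, together with some forms in the variables of $B_S$ that we label \emph{foreign}.
\end{enumerate}
Let $N(S)$ be the number of foreign forms. With $K$ ranging over the cells of $S$, put
\begin{align*}
g_S(K)&:=p(K)-c(K)+\eps\card K+\rho\sum_{v\in K\text{ live}}(\lambda_S(v)-2),\\
\vol(S)&:=N(S)+\sum_K\card K+\sum_{v\in B_S}(e_G(v)-1)^+,\\
\Psi(S)&:=\sum_Kg_S(K)+\rho\,e_S(B_S)+3\eps\card{B_S}+\eta\vol(S).
\end{align*}

The multigraph $G$ is a stage, with all cell vertices live and the loops in $B$ foreign. Let $n_+$ be the number of high vertices, so that $U=e_G(V(G))-n_+$. We have
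\[\eps+\eta-2\rho=-1,\qquad2\rho-\eps=\theta,\qquad2\rho+\eps+\eta\le1+3\eps.\]
So \eqref{Costs} and \eqref{Payments} give
\[\Psi(G)\le\rho\,e_G(V(G))+(1+3\eps)U+3\eps n_+-\card L+\theta\lambda_G(V(G))=\Phi(G).\]
It therefore suffices to prove that every stage $S$ satisfies
\[\Psi(S)\ge\kappa:=4\rho+\eta=2\theta+2\eps+\eta.\]
We use induction on $\card{V(S)}$. Note that $\kappa\le3\theta$.

\case{1}{Some cell has at least three live vertices, two of which are not twins in $S$.}

Call these two vertices $u$ and $v$. Compute $\ell_{uv}$ in $S$; it involves only vertices of $B_S$. Take $O$ from Lemma \ref{Eliminate} and put $W:=(S-O)+\ell_{uv}$. A cell vertex outside $O$ has degree at least $q$ in $W$, so none of its forms meets $O$. Hence each cell lies inside $O$ or misses it, and $W$ is a stage in which $\ell_{uv}$ is foreign. The system $S|O$ is also a stage, once we declare $u$ and $v$ dead and label the new loops in $B$ foreign. Both stages are smaller than $S$.

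Let $m$ be the number of forms of $S$ that meet both $O$ and $V(W)$ and involve neither $u$ nor $v$. Every vertex of $\ell_{uv}$ has lost an edge to $u$ or $v$, so $e_W(B_W)\le e_S(B_W)-m$. In $S|O$, each of these $m$ forms adds at most $\rho$ to $\Psi$: it can become a new loop at a live vertex or a new foreign form. The form $\ell_{uv}$ adds $\eta$, and declaring $u$ and $v$ dead adds at most $4\rho$. Therefore
\[2\kappa\le\Psi(W)+\Psi(S|O)\le\Psi(S)-\rho m+\rho m+4\rho+\eta=\Psi(S)+\kappa.\]

\case{2}{In every cell with at least three live vertices, the live vertices are twins in $S$.}

Suppose first that $B_S=\emptyset$. Then each vertex of a cell $K$ has $q+1-\card K\ge2$ loops. Since $K$ has a live vertex and $\rho\ge\eps$,
\[g_S(K)\ge-1-3\eps+\eps\card K+\eps(q-1-\card K)=5\theta-1\ge\kappa,\]
and we are done. So assume that $b:=\card{B_S}\ge1$.

In each cell $K$, choose a live vertex $a_K$ with the fewest loops. Let $\lambda_K$ be its number of loops, and let $j_K:=q+1-\card K-\lambda_K$ be its number of edges to $B_S$. We claim that
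\begin{equation}\label{CellBound}
g_S(K)\ge-\eps\Bigl(j_K-1-\frac{q-1}8\Bigr)^+.
\end{equation}
Let $m$ be the number of live vertices in $K$. By \eqref{Constants},
\[g_S(K)+\eps\Bigl(j_K-1-\frac{q-1}8\Bigr)\ge D:=p(K)+6\rho-\eps\lambda_K+m\rho(\lambda_K-2).\]
If $m\le3$ or $\lambda_K\ge2$, then $D\ge0$. Otherwise the live vertices are twins in $S$ with at most one loop each. Their gaps in $G$ are then at most $1$, so they form a twin set $T$ in $G$.
\begin{itemize}
\item If $T$ is loopless in $G$, then $p(K)\ge2\rho(m-3)$, so $D\ge(m\rho-\eps)\lambda_K\ge0$.
\item If $T$ is exposed, then $\lambda_K=1$ and $p(K)\ge\rho m-\eps\frac{q+1}2$, so $D\ge6\rho-\eps\frac{q+3}2\ge0$.
\item Otherwise the component of $L$ containing $T$ is a twin set with one loop at each vertex, and it equals $K$. Then $c(K)=0$ and $g_S(K)\ge\rho\card K-\rho m\ge0$.
\end{itemize}
This proves \eqref{CellBound}.

Let $A$ be the set of the vertices $a_K$, and let $j_K'$ be the number of distinct neighbors of $a_K$ in $B_S$. Applying Lemma \ref{Parallel} at each vertex of $B_S$, with $Y=A$, gives
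\begin{equation}\label{Distinct}
\sum_K(j_K-j_K')\le e_S(B_S).
\end{equation}
Form $I\subseteq B_S$ by including each vertex independently with probability $\pi:=2/(q-1)$. If $j'_K\ge1$, put $y:=(j_K'-1)\pi\in[0,2]$. The probability that $a_K$ has at least two neighbors in $I$ is
\[1-(1-\pi)^{j_K'-1}(1+y)\ge1-(1+y)\exp(-y)\ge\frac13\Bigl(y-\frac14\Bigr).\]
For the last inequality, the difference of the two sides has derivative $y\exp(-y)-\frac13$. So its minimum on $[0,2]$ is at $y=0.619\ldots$ or at $y=2$, and it exceeds $0.005$ at both points. Now take expectations in Lemma \ref{Independent} and multiply by $3\eps/\pi$. This gives
\[\sum_K\eps\Bigl(j_K'-1-\frac{q-1}8\Bigr)^+\le3\eps\,(e_S(B_S)+b)-f(b),\qquad f(b):=\frac{3\eps}{\pi}\bigl(1-(1-\pi)^b\bigr),\]
where the term $f(b)$ comes from the strict inequality when $I\ne\emptyset$. Together with \eqref{CellBound}, \eqref{Distinct} and $\rho\ge4\eps$, it yields
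\[\Psi(S)\ge f(b)+\eta\vol(S).\]

Finally, pick $u\in B_S$. Each of the at least $q$ forms at $u$ is foreign or is an edge of $G$. By Lemma \ref{Parallel} in $G$, the number of edges from $u$ to $V(S)$ is at most $h_G(V(S))-1$. Hence
\[q+1\le N(S)+h_G(V(S))\le\vol(S)+2b,\]
and so $\Psi(S)\ge f(b)+\eta(q+1-2b)^+$. As $f$ is increasing and concave, it is enough to check $b=1$ and $b=(q+1)/2$. At $b=1$ the bound is $3\eps+2+\eta$, which is at least $\kappa=2+3\eta+2\eps$ since $\eps\ge2\eta$. At $b=(q+1)/2$ it is at least $\frac32\eps(q-1)(1-\exp(-1))>4\theta>\kappa$.
\end{proof}

It remains to remove the restriction on gaps.

\begin{thm}\label{Colorable}
If $q\ge39$ and $G$ is a nonempty irreducible $q$-colorable multigraph, then $\Phi(G)\ge2\theta$.
\end{thm}
\begin{proof}
Take a counterexample $G$ with $\card G$ minimum and, subject to this, $\sum_vd(v)^2$ maximum. The maximum exists because $\Phi(G)<2\theta$ bounds the degrees.

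Partition $V(G)$ into nonempty sets $O$ and $R$, with $m$ edges between them. Then
\begin{align}
\Phi(G)&=\Phi(G|O)+\Phi(G|R)-2\theta m\label{SplitOne}\\
&=\Phi(G|O)+\Phi(G-O)+(M-\theta)m.\label{SplitTwo}
\end{align}
By minimality, $\Phi(G|O)$ and $\Phi(G|R)$ are at least $2\theta$. So \eqref{SplitOne} gives $m\ge2$, and then \eqref{SplitTwo} gives $\Phi(G-O)<2\theta-2M$. Adding an edge or a loop raises $\Phi$ by at most $2M$, and deleting an edge lowers it. Using minimality again, we conclude:
\begin{itemize}
\item[$(*)$] If $\emptyset\ne O\subsetneq V(G)$, then no irreducible $q$-colorable multigraph arises from $G-O$ by adding one edge or loop and possibly deleting edges.
\end{itemize}

Fix a $q$-coloring $\varphi$ of $G$. By Lemma \ref{NoGapOne}, there are adjacent low vertices $u,v$ with gap $1$. Say $N[u]\setminus N[v]=\{a\}$ and $N[v]\setminus N[u]=\{b\}$, so that $\ell_{uv}=x_a-x_b$. If $r\in\{a,b\}$ or $\varphi(a)\ne\varphi(b)$, then $\ell_{uv}$ is a loop or a properly colored edge, and Lemma \ref{Eliminate} contradicts $(*)$.

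So $\varphi(a)=\varphi(b)$, and by symmetry we may assume $d(a)\ge d(b)$. Form $G'$ by replacing one edge $vb$ with an edge $va$. Then $\varphi$ is a coloring of $G'$ and $\Phi(G')=\Phi(G)$. Let $X$ be a maximal reducible set in $G'$, so that $G'-X$ is irreducible.

Suppose $X$ meets $\{u,v\}$. Since degrees in $G'-X$ are at least $q$, it contains both vertices. Let $P$ be the product of the forms of $G|X$ that involve neither $u$ nor $v$, and let $\ell$ be $\ell_{uv}$ with the variables outside $X$ set to zero. As $P_{G|X}$ has no small monomial, neither has $\ell P$, by Lemma \ref{Eliminate}(1). But $P_{G'|X}-P_{G|X}$ is a multiple of $\ell P$. So $P_{G'|X}$ has no small monomial, a contradiction.

Hence $u,v\notin X$, and so $a\notin X$. If $X\ne\emptyset$, then $G'-X$ contradicts $(*)$. If $X=\emptyset$, then $G'$ is a counterexample with a larger value of $\sum_vd(v)^2$.
\end{proof}

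A path of copies of $K_q$, joined by single edges and made $q$-regular by adding loops, gives equality in Theorem \ref{Colorable}.

\section{Main theorem: the optimal bounds for AT-irreducible graphs}

\begin{proof}[Proof of Theorem \ref{Main}]
Put $(a,b):=(2k-1,k-3)$ in parts (a) and (b), and $(a,b):=(k,0)$ in part (c). In both cases $a=k+\theta b$. In part (a), put $t:=0$. Let
\[M':=\frac{a+\theta t}{b+t},\qquad E:=2\size G-qn.\]
We must show that $M'E-n\ge0$ in (a), and that $M'E-n\ge2\theta$ in (b) and (c).

First we check that $M'\ge M$. Write $M=1+\theta\sigma$, where $\sigma:=\frac{q+31}{2(q-4)}\le1$. In (c), we have $M'=\theta+k/t>\theta+1\ge M$. In (a) and (b), the inequality $M'\ge M$ is equivalent to $t(M-\theta)\le q+3-q\sigma$. Since $M-\theta\le\sigma$, it holds whenever
\[t\le\frac{q+3}\sigma-q=\frac{q^2-33q-24}{q+31}.\]
The right side exceeds $q-64=k-65$, and it is at least $3$ for $q\ge39$.

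Choose a maximal family of disjoint sets $F_1,\dots,F_s$, each the vertex set of a $k$-critical subgraph. Let $R$ be the set of remaining vertices, so that $G[R]$ is $q$-colorable. Put $E_i:=2\size{G[F_i]}-q\card{F_i}$, and let $d_i$ be the number of edges leaving $F_i$. By Theorem \ref{Ordinary}, we have $E_i\ge b$ and $\card{F_i}\le a+\theta(E_i-b)$. As $M'\ge\theta$, it follows that
\[M'E_i-\card{F_i}\ge M'b-a=-(M'-\theta)t.\]

Suppose $d_i\ge t$ for all $i$. Then $M'(E_i+d_i)-\card{F_i}\ge\theta d_i$, and so
\[M'E-n\ge\theta\sum_id_i+M'e_G(R)-\card R.\]
If $R\ne\emptyset$, then $G|R$ is irreducible and $q$-colorable, and it has at most $\sum_id_i$ loops. So the right side is at least $\Phi(G|R)$, which is at least $2\theta$ by Theorem \ref{Colorable}. If $R=\emptyset$, then the right side is $\theta\sum_id_i$. This is nonnegative, and when $t\ge1$ it is at least $2\theta$, since then $s\ge2$.

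The only other possibility is that $t\ge1$ and $F_1=V(G)$. Now $n\ge4k\ge160$, $M'\ge\frac32$ and $\theta\le\frac{39}{37}$. So Theorem \ref{Ordinary} gives $M'E\ge M'(n-k)/\theta\ge1.06\,n\ge n+2\theta$.
\end{proof}

\section{Corollaries: List critical graphs attain the bounds}

\begin{cor}\label{Transfer}
Let $k\ge40$. If $\chi(G)\le k-1$ and every subgraph of $G$ has average degree at most $k-1+1/M$, then $\AT(G)\le k-1$.
\end{cor}
\begin{proof}
Let $X$ be a maximal reducible set in $G$. If $X\ne V(G)$, then Lemma \ref{Core} and Theorem \ref{Colorable} show that $G-X$ has average degree greater than $q+1/M$. So $V(G)$ is reducible, which means that $\AT(G)\le q$.
\end{proof}

\begin{cor}\label{Critical}
For $k\ge40$, parts (a), (b) and (c) of Theorem \ref{Main} hold for every $n$-vertex graph that is $k$-list-critical, online $k$-list-critical or $k$-AT-critical.
\end{cor}
\begin{proof}
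Such a graph $G$ has minimum degree at least $k-1$. If the minimum degree is at least $k$, then $2\size G\ge kn$, which is stronger than all three bounds. Otherwise $G$ is AT-irreducible by \cite[Lemmas 2.1, 2.3 and 2.5]{KR}.
\end{proof}

We finish by showing that the bounds are sharp. Let $F$ be the Haj\'os join of two copies of $K_k$ in parts (a) and (b), and let $F:=K_k$ in part (c). Then $F$ is $k$-critical and $q$-edge-connected, with minimum degree $q$. In the notation of the previous section, $\card F=a$ and $2\size F-q\card F=b$. The Haj\'os join is $K_k$-free, so it gives equality in (a).

\begin{thm}\label{Sharp}
Let $k\ge40$ and $1\le t\le k-3$. For each of the bounds in Theorem \ref{Main}(b) and (c), there are arbitrarily large $t$-edge-connected $k$-list-critical graphs $G$ with minimum degree $k-1$ for which $2\size G$ exceeds the bound by less than $t$. For (b) they are $K_k$-free. Equality holds if $t$ divides $k-1$.
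\end{thm}
\begin{proof}
Take a large $m\equiv1\pmod t$ and disjoint copies $Q_1,\dots,Q_m$ of $K_q$. For $i<m$, join $Q_i$ to $Q_{i+1}$ by one edge, so that these \emph{links} form a matching. This leaves $(q-2)m+2$ \emph{free} vertices, which lie on no link. List them in $q-2$ rounds, each taking one vertex from $Q_1,\dots,Q_m$ in order, and put the remaining two at the end. Cut the list into consecutive groups of size $t$, adding the $t'<t$ leftover vertices to the last group. Note that $t'\equiv q\pmod t$. For each group, take a new copy of $F$ and join one of its vertices, its \emph{root}, to the whole group. Call the result $G$. It has minimum degree $q$, and it is $K_k$-free if $F$ is.

Give the roots and the vertices of the $Q_i$ the list $\{1,\dots,q\}$, and give all other vertices the list $\{1,\dots,q-1,q+1\}$. In any coloring, every root has color $q$, since $F$ is not $q$-colorable. Each $Q_i$ must then use color $q$ on an end of a link. This is impossible, as there are only $m-1$ links.

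Now delete any edge. If it is a link, give both its ends color $q$. Otherwise some $Q_i$ can avoid color $q$ on its links: it has lost an edge, or one of its free vertices has lost its root, or that root can avoid color $q$ because its copy of $F$ has lost an edge. In either case, let every other $Q_j$ use color $q$ on the link pointing toward that place. This extends to a coloring from the lists, so $G$ is $k$-list-critical.

A cut with fewer than $t$ edges splits no $Q_i$ and no copy of $F$. The vertices taken from $Q_i$ and $Q_{i+1}$ in a round lie in the same group, except in at most $\lceil(q-2)/t\rceil$ rounds. Counting the link as well, we get at least $q-1-\lceil(q-2)/t\rceil$ edge-disjoint paths between $Q_i$ and $Q_{i+1}$. This number is at least $t$, since $t(q-1-t)\ge q-2$. Each copy of $F$ sends at least $t$ edges to the $Q_i$, so $G$ is $t$-edge-connected.

Let $s$ be the number of groups, so that $st+t'=(q-2)m+2$. Since $M'(b+t)-a=\theta t$,
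\[M'\bigl(2\size G-q\card G\bigr)-\card G=\theta st+M't'-qm=2\theta+(M'-\theta)t'.\]
So $2\size G$ exceeds the bound by $(1-\theta/M')t'$. This is less than $t$, and it is zero when $t$ divides $q$.
\end{proof}

These graphs are AT-irreducible by \cite[Lemma 2.1]{KR}, so they show that Theorem \ref{Main} is sharp as well. For $k=4$ and $t=1$, the construction for (b) has average degree tending to $16/5$. This is the value shown in \cite{BCKXII} to be optimal for correspondence coloring.

\end{document}
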